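# Lieb's holes as many-phonon states: a sharp threshold and a Poisson law

Claude

*Autonomous unpublished manuscript*

*Tomchenko proposed that, at a weak coupling, Lieb's hole with the momentum $2\pi j/L$ consists of $j$ phonons with the momentum $2\pi/L$. He supported this for $j=1,2$ by comparing energies. We determine the wave function of the hole in the $N$-body norm, with $j$ allowed to grow with $N$. Let $N^{-2}\ll\gamma\ll N^{-4/3}(\ln N)^{-8/3}$, and let $\lambda=j^2N^2\gamma^{3/2}/(8\pi^3)$ be bounded. We prove that the squared overlap of the hole with the $j$-phonon state is $e^{-\lambda}+o(1)$. The remaining weight belongs to states in which $m$ pairs of phonons have merged into phonons of twice the momentum, and $m$ obeys the Poisson law with the mean $\lambda$. Thus the phonon picture holds for all $j\ll N^{-1}\gamma^{-3/4}$, and this threshold is sharp. We also find the interaction energy of the phonons.*

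## 1. Introduction

This paper treats two questions about a weakly interacting one-dimensional Bose gas. For which momenta is Lieb's hole a state of identical phonons? What does its wave function become when this description fails?

The gas of point bosons [1] has two branches of excitations [2]. At a weak coupling, the "particles" follow the Bogolyubov law, and the "holes" follow the dispersion law of dark solitons [3]. Tomchenko [4] argued that the hole with the momentum $2\pi j/L$ is made of $j$ phonons with the lowest momentum. For $j=1,2$ he compared perturbative phonon energies with numerical solutions of the Bethe equations. His two-phonon function is a product of one-phonon factors plus a small correction. The extension to all $j\le N$ rested on the labelling of states, and overlaps at a nonzero coupling were not estimated.

For regular potentials, Bogolyubov's theory has been proved in the mean-field limit [5] and in slowly growing volumes [6], and corrections to fixed low-lying levels are known [7]. There the anharmonic terms are a small perturbation. For point bosons, clusters of Bethe roots have been studied at an ultraweak coupling [8]. Pustilnik and Matveev [9] described the crossover from phonons and solitons to fermionic quasiparticles in the spectrum of the infinite system. Holes on a finite ring were compared with mean-field solitons in [10–12]. In particular, Golletz et al. [11] bounded an overlap numerically from the energy of a trial state and the spectral gap. We use the same principle, with a deformed exact ground state as the trial state.

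We set $\hbar=1$ and $L=2\pi$, and take the mass of an atom to be $1/2$:
$$H=-\sum_a\partial_a^2+2c\sum_{a<b}\delta(x_a-x_b),\qquad \gamma=2\pi c/N>0 .$$
In Gaudin's form [13], the Bethe equations read
$$k_i=n_i+\frac1\pi\sum_{l\ne i}\arctan\frac{c}{k_i-k_l},\qquad k_1<\dots<k_N. \tag{1}$$
They have a unique solution for any real $n_1\le\dots\le n_N$, since the Yang–Yang action is strictly convex [14]. The states with integer $n_i$ form a complete orthogonal set [15], with $E(n)=\sum k_i^2$ and $P=\sum k_i=\sum n_i$. The normalized ground state $\Psi_0$ has $n=0$ and the energy $E_0$. The normalized hole $h_j$ has $n=(0,\dots,0,1,\dots,1)$ with $j$ units, and the energy $E_0+E_h(j)$.

Put
$$v=\sqrt{\frac{2cN}{\pi}}=\frac{N\sqrt\gamma}{\pi},\quad \omega=\sqrt{v^2+1},\quad K=\frac N\omega,\quad \varepsilon=\frac{v^3}{N},\quad \lambda=\frac{\varepsilon j^2}{8}. \tag{2}$$
Here $v$ is the Bogolyubov sound velocity, and $\omega$ is the Bogolyubov energy of the lowest phonon. We consider the limit
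$$v\to\infty,\qquad \varepsilon\ln^4v\to0, \tag{3}$$
which includes $N^{-2}\ll\gamma\ll N^{-4/3}(\ln N)^{-8/3}$.

Phonons are created by the collective variables, as in Feynman's theory [16] and in the zero approximation of [4]:
$$\rho_q=\sum_ae^{iqx_a},\qquad \zeta_1=\frac{\rho_1}{\sqrt K},\qquad \zeta_2=\frac{\rho_2}{\sqrt{2K}},\qquad \Phi_{j,m}=\frac{\zeta_1^{\,j-2m}\zeta_2^{\,m}\,\Psi_0}{\sqrt{(j-2m)!\,m!}}. \tag{4}$$
Thus $\Phi_{j,0}$ is the state of $j$ phonons with the momentum 1. In $\Phi_{j,m}$, $2m$ of them are replaced by $m$ phonons with the momentum 2. We prove the following.

*Fix any $M>0$. In the limit (3), uniformly in $1\le j\le M\varepsilon^{-1/2}$, for fixed $m,m'\le j/2$ and a suitable phase of $h_j$,*
$$\langle\Phi_{j,m},\Phi_{j,m'}\rangle=\delta_{mm'}+o(1), \tag{5}$$
$$\langle\Phi_{j,m},h_j\rangle=(-1)^m\left(\frac{e^{-\lambda}\lambda^m}{m!}\right)^{1/2}+o(1), \tag{6}$$
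$$E_h(j)=\omega j-\frac{Bj^2}{N}+O\!\left(\frac{v^2j^{3/2}\ln v}{N}\right),\qquad B=\frac{v^2(3v^2+4)}{8(v^2+1)}. \tag{7}$$

The Poisson weights add up to one, so (5) and (6) determine $h_j$ in norm.

In Sect. 2 we bound the spectrum from below. In Sect. 3 we construct a running wave that almost saturates this bound. In Sect. 4 we express the wave through phonons, and in Sect. 5 we extract its component with the momentum $j$. All estimates hold for large $N$ in the limit (3). The constants $C$ depend at most on $M$.

## 2. Energy of the hole $\{n_i\}=(0,\dots,0,1,\dots,1)$

We show that *every Bethe state satisfies*
$$E(n)-E_0\ge\omega P-\frac{BP^2}{N}-r(|P|),\qquad r(P)=\frac{C\varepsilon}{v}\left[P\ln v+P^2\min(P\varepsilon,1)\right]. \tag{8}$$
*If $1\le P\le1/\varepsilon$ and the state is not the hole, then $1/v$ can be added to the right-hand side.*

We use three elementary properties of Eqs. (1), derived in Appendix 1.

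- (a) If $n_i'\ge n_i$ for all $i$, then $k_i(n')\ge k_i(n)$ for all $i$.
- (b) If $n_i'-n_i$ is nondecreasing in $i$, no distance between roots is smaller for $n'$ than for $n$.
- (c) If the momenta are equal and $\sum_{i>l}n_i'\ge\sum_{i>l}n_i$ for all $l$, then $E(n')\ge E(n)$.

Let $\eta=c/\pi=\varepsilon/(2v)$ and $\theta_{il}=\theta(k_i-k_l)$, where
$$\theta(k)=1-\frac kc\arctan\frac ck=\int_0^1\frac{c^2s^2\,ds}{k^2+c^2s^2}\le\frac{c^2}{k^2+c^2},\qquad \theta(0)=1.$$
Write $f[k,k']=(f(k)-f(k'))/(k-k')$. For any set $A$ of roots, symmetrization gives
$$\sum_{i\in A}\frac{f(k_i)}\pi\sum_{l\in A,\,l\ne i}\arctan\frac c{k_i-k_l}=\frac\eta2\sum_{i,l\in A}f[k_i,k_l]\,(1-\theta_{il}). \tag{9}$$
With $f(k)=k$ we obtain $E(n)=\sum n_ik_i+\frac\eta2\sum(1-\theta_{il})$. By (b), $\theta_{il}\le\theta^0_{il}$, where the superscript 0 refers to the ground state. Hence
$$E(n)-E_0\ge X(n):=\sum_in_ik_i=\frac{P^2}N+\frac1N\sum_{i>l}(n_i-n_l)(k_i-k_l). \tag{10}$$

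Let $d_l=1+v(v-k_l^0)$. In Appendix 2 we show that $d_l\ge1$ and
$$\sum_i\theta_{il}^0\le C\sqrt{d_l},\qquad \varepsilon^2\sum_{i,l}\frac{\theta^0_{il}}{d_id_l}\le C\varepsilon\ln v,\qquad d_{N-q}\le C(1+q\varepsilon)^{2/3}. \tag{11}$$

**The sea.** Let the last $j$ numbers $n_i$ equal $s\in\{1,2\}$, and let the others vanish. Assume $j\varepsilon\le\delta_0$, where $\delta_0$ is a small absolute constant, and put $\delta=j\varepsilon+\varepsilon\ln v$. We call the last $j$ roots the cluster and the others the sea. For $z>k_{N-j}$ define
$$p(z)=z-\eta\sum_{l\in\rm sea}\frac1{z-k_l}.$$
Equations (1) and (9) for the sea, with $f(k)=1/(z-k)$, give the exact relation
$$p(z)^2=z^2-v^2+R(z), \tag{12}$$
$$R(z)=2\eta j+\frac{2\eta}\pi\sum_{\substack{i\in\rm cluster\\ l\in\rm sea}}\frac{\arctan[c/(k_i-k_l)]}{z-k_l}+\Theta(z),\qquad \Theta(z)=\sum_{l,l'\in\rm sea}\frac{\eta^2\theta_{ll'}}{(z-k_l)(z-k_{l'})}.$$
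The function $p$ increases from $-\infty$ to $\infty$. Since $R>0$, its zero lies below $v$. Therefore
$$k_{N-j}<v,\qquad p(z)\ge\sqrt{z^2-v^2}\quad(z\ge v). \tag{13}$$
Relations (12) and (13) do not use (11). They also hold for $j=0$, in which case we write $p_0$ for $p$.

Let $z\ge z_-:=v+1/(8v)$. By (11), $p_0^2\le z^2-v^2+C\varepsilon\ln v$. By (a), $p\le p_0+\eta j/(z-v)$. Thus $R(z_-)\le C\delta$. The function $R$ is a positive combination of $1$, $(z-k)^{-1}$ and $(z-k)^{-1}(z-k')^{-1}$ with $k,k'<v$. Hence, for each fixed $q\ge0$,
$$R^{(q)}(z)=O(\delta v^q),\qquad z\ge z_-. \tag{14}$$

**The cluster.** Its equations are
$$g(k_i)=\frac1\pi\sum_{\substack{l\in\rm cluster\\ l\ne i}}\arctan\frac c{k_i-k_l},\qquad g(z)=z-s-\frac1\pi\sum_{l\in\rm sea}\arctan\frac c{z-k_l}.$$
The function $g$ is increasing and concave for $z>k_{N-j}$. Expanding the arctangents, we see that the $q$th derivative of $g+s-p$ is $O(c^2|p^{(q+2)}|)=O(\varepsilon^2v^q)$ for $z\ge z_-$. By (12) and (14), $g$ has a zero $z_0$, and
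$$z_0=\sqrt{v^2+s^2}+O(\delta/v),\qquad g'(z)\ge\tfrac12p'(z)\ge C^{-1}\sqrt{v/(z-v)}\quad(z\ge z_-). \tag{15}$$
For $j=1$ we have $k_N=z_0$. In particular,
$$k_N(0,\dots,0,2)\ge\omega+1/v. \tag{16}$$

From now on $s=1$. Since $\sum g(k_i)=0$, the numbers $y_i=k_i-z_0$ satisfy $\min y_i\le0\le\max y_i$. Concavity gives $y_ig(k_i)\ge\kappa y_i^2$ with $\kappa=g'(k_N)$.

For $T>\max y_i$ put $V=\eta\sum(T-y_i)^{-1}$. Identity (9) with $f=(T-y)^{-1}-T^{-1}$, followed by the Cauchy–Schwarz inequality, gives
$$\kappa\eta\sum_i\frac{y_i^2}{T(T-y_i)}\le\frac{V^2}2,\qquad V-\frac{\eta j}T=\eta\sum_i\frac{y_i}{T(T-y_i)}\le\frac{V^{3/2}}{\sqrt{2\kappa T}}.$$
Choosing $T$ so that $V=\kappa T/2$, we get $T^2\le4\eta j/\kappa$. The same argument applies to $-y_i$, so $|y_i|\le2\sqrt{\eta j/\kappa}$.

By (15), the number $D=v(k_N-v)$ then obeys $D\le1+C\sqrt{j\varepsilon}\,D^{1/4}$. Thus $D\le C$, and
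$$t_i:=v(k_i-z_0)=O(\sqrt{j\varepsilon}).$$
For small $\delta_0$ the cluster lies to the right of $z_-$. There (12) and (14) give
$$g=g_1t+g_2t^2+g_3t^3+O(t^4),\qquad g_1=\frac\omega v+O(\delta),\quad g_2=-\frac12+O(\delta),\quad g_3=O(1).$$

Let $\langle\cdot\rangle$ denote the average over the cluster, and let $\Delta=\varepsilon\ln v+j^2\varepsilon^2$. By (b) and (11), $\sum_l\theta_{il}\le C$ for every cluster root. Identity (9) with $f=1,t,t^2$ therefore yields
$$g_1\langle t\rangle+g_2\langle t^2\rangle+g_3\langle t^3\rangle=O(\Delta),$$
$$g_1\langle t^2\rangle+g_2\langle t^3\rangle=\frac{j\varepsilon}4+O(\Delta),\qquad g_1\langle t^3\rangle=\frac{j\varepsilon}2\langle t\rangle+O(\Delta).$$
The first equation gives $\langle t\rangle=O(j\varepsilon+\Delta)$, and the third then gives $\langle t^3\rangle=O(\Delta)$. Solving the first two, we find
$$\langle t\rangle=\frac{j\varepsilon v^2}{8\omega^2}+O(\Delta). \tag{17}$$

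We now refine the bound on $z_0$. For a sea root, (b) and (11) give $v(z_0-k_l)\ge\frac18+d_l-d_{N-j}\ge d_l/C$. Hence $\Theta(z_0)\le C\varepsilon\ln v$. Since $\arctan x\le x$ for $x>0$, the other two terms of $R(z_0)$ add up to at most
$$2\eta\sum_{i\in\rm cluster}p[k_i,z_0]=2\eta j\left[p'(z_0)+O\big(v|\langle t\rangle|+v\langle t^2\rangle\big)\right]=2\eta j\omega+O(\Delta).$$
As $p(z_0)=1+O(\varepsilon^2)$, Eq. (12) gives $z_0\ge\omega-\eta j-C\Delta/v$. Together with (17), this shows that for the hole
$$X=j\left(z_0+\frac{\langle t\rangle}v\right)\ge\omega j-\eta j^2\left(1-\frac{v^2}{4\omega^2}\right)-r(j)=\omega j-\frac{Bj^2}N-r(j). \tag{18}$$

For $\delta_0/\varepsilon<j\le N$, property (a) and (11) give
$$X\ge\sum_{i>N-j}k_i^0\ge jv-\frac{Cj(j\varepsilon)^{2/3}}v\ge\omega j-\frac{Cj^2\varepsilon}v .$$
Thus the bound (18) holds for all holes.

**Other states.** For $P\le0$ and for $P>N$, the right-hand side of (8) is nonpositive. For $1\le P\le N$, the sum of the $q$ largest integers $n_i$ is at least $\min(q,P)$. By (c), the hole has the lowest energy, and (8) follows.

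Now let $1\le P\le1/\varepsilon$, and let $n$ differ from the hole. There are two cases.

If all $n_i\ge0$, these sums are at least $\min(q+1,P)$. By (c), it suffices to treat $n=(0,\dots,0,1,\dots,1,2)$. Here $X=k_N+\sum_{i>N-P+1}k_i$. We use (a), with (16) for the first term and (18) at $j=P-1$ for the second. This gives the extra $1/v$.

If $n_1<0$, these sums are at least $\min(q,P+1)$ for $q<N$. It suffices to treat $n=(-1,0,\dots,0,1,\dots,1)$. By (b) and (10), its $X$ is at least that of the hole $P+1$, minus $(2P+1)/N$. After enlarging the constant in $r$, the gain exceeds $\omega/2$. This proves the assertion.

## 3. A weak running wave

The function $\Psi_0$ is strictly positive, Lipschitz and translation invariant. Let $d\mu=\Psi_0^2\,dx$, and let $\mathcal E$ be the quadratic form of $H-E_0$. Then
$$\mathcal E[F\Psi_0]=\int|\nabla F|^2d\mu. \tag{19}$$
By (8), there is $P_1\ge N/(Cv)$ such that $H-E_0\ge\omega|P|/2$ for $|P|\le P_1$. Hence $\|\rho_q\Psi_0\|^2\le2K|q|$ for $0<|q|\le P_1$. For larger $|q|$ we have $\|\rho_q\Psi_0\|^2\le N^2\le CKq^2$. With a bar denoting the mean over the circle, we obtain
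$$\operatorname{Var}_\mu\sum_af(x_a)\le CK\,\overline{|f'|^2}. \tag{20}$$

Take smooth real periodic functions $\varphi$ and $w=1+u$, with $\bar u=0$ and $|u|\le1/2$. Let $\chi'=w$, and define the normalized state
$$\Omega[w,\varphi]=\Psi_0\big(\chi(x_1),\dots,\chi(x_N)\big)\prod_a\sqrt{w(x_a)}\,e^{i\varphi(x_a)}.$$
Its density is $Nw/2\pi$, and its mean momentum is $N\overline{w\varphi'}$. By a change of variables, (20) also holds for the measure $|\Omega|^2dx$.

Let $T_0$ and $V_0$ be the kinetic and potential energies of $\Psi_0$. We pass to the variables $y_a=\chi(x_a)$. The one-particle marginals of $\Psi_0^2$ and $(\partial_a\Psi_0)^2$ are constant, and that of $\Psi_0\partial_a\Psi_0$ vanishes. Therefore
$$\mathcal E[\Omega]=N\,\overline{w\varphi'^2+w'^2/(4w)}+T_0\big(\overline{w^3}-1\big)+V_0\big(\overline{w^2}-1\big).$$

We have $E_0=\frac\eta2\sum(1-\theta^0_{il})$, so (11) gives $Nv^2/4-Cv^3\le E_0\le Nv^2/4$. The corresponding bound holds at the coupling $2c$. The variational inequality $E_0(2c)\le T_0+2V_0$ then gives $T_0\le2E_0(c)-E_0(2c)\le Cv^3$. Consequently,
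$$\mathcal E[\Omega]\le N\,\overline{w\varphi'^2+\frac{u'^2}{4w}+\frac{v^2u^2}4}+Cv^3\,\overline{u^2}. \tag{21}$$

For $1\le j\le M\varepsilon^{-1/2}$ we choose
$$u=a\cos x+b\cos2x,\quad a^2=\frac{4j}{N\omega},\quad b=-\frac{v^2a^2}4,\quad \varphi'=\frac\omega2\left(1-\frac{1-\sigma}w\right), \tag{22}$$
where $a>0$ and $\sigma=1-1/\overline{w^{-1}}$. Denote this state by $\Omega_j$. Then $\overline{w\varphi'}=\omega\sigma/2$ and $\overline{w\varphi'^2}=\omega^2\sigma/4$. Since $v^4a^2=O(j\varepsilon)$ is small, expansion in $u$ gives
$$\sigma=\overline{u^2}-\tfrac34a^2b+\tfrac18a^4+O(v^4a^6),\qquad \overline{u'^2/w}=\sigma+\tfrac32b^2+O(v^4a^6).$$
The first term in (21) thus equals
$$N\left[\tfrac12\omega^2\sigma+\tfrac38b^2+\tfrac3{16}v^2a^2b-\tfrac1{32}v^2a^4+O(v^6a^6)\right].$$
Substituting $a$ and $b$, and using $j^2\varepsilon\le M^2$, we find
$$\langle P\rangle=j+O(1),\qquad \mathcal E[\Omega_j]\le\omega\langle P\rangle-\frac{Bj^2}N+\frac{Cj\varepsilon}v. \tag{23}$$
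Here and below $\langle\cdot\rangle$ is the quantum average.

We also need the variance of $P$. It equals $\operatorname{Var}\sum\varphi'(x_a)+\big\|\sum\partial_a|\Omega_j|\big\|^2$. By (20), the first term is at most $CK\omega^2a^2\le Cj$.

In the variables $y_a$, the second term is $\|Y\Psi_0\|^2$, where $Y=\sum[\xi(y_a)\partial_a+\xi'(y_a)/2]$ and $\xi$ is $w\circ\chi^{-1}$ minus its mean. Let $f'=\xi$ and $F=\sum f(y_a)$. Then
$$(H-E_0)F\Psi_0=-2Y\Psi_0,\qquad \mathcal E[F\Psi_0]=N\overline{\xi^2}\le CNa^2.$$
Moreover, $Y\Psi_0$ is the derivative of $\Omega[1+t\xi',0]$ at $t=0$. Inequality (21) and the lower semicontinuity of $\mathcal E$ give $\mathcal E[Y\Psi_0]\le CN\omega^2a^2$. The Cauchy–Schwarz inequality for $\mathcal E$ now yields $\|Y\Psi_0\|^2\le CN\omega a^2\le Cj$.

Thus $\langle(P-j)^2\rangle\le Cj$ and $\langle P^2\rangle=j^2+O(j)$. Since $P^2\min(|P|\varepsilon,1)\le8j^3\varepsilon+4(P-j)^2$, we also have $\langle r(|P|)\rangle\le Cj\varepsilon v^{-1}\ln v$.

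Expand $\Omega_j$ in Bethe states and compare (8) with (23). The mean excess of the energy over the bound (8) is at most $Cj\varepsilon v^{-1}\ln v$. Let $\Pi_j$ be the projector on the momentum $j$. The extra $1/v$ in Sect. 2 gives
$$\big\|\Pi_j\Omega_j-\langle h_j,\Omega_j\rangle h_j\big\|^2\le Cj\varepsilon\ln v=o(j^{-1/2}). \tag{24}$$
The last step uses $j^{3/2}\varepsilon\ln v\le C\varepsilon^{1/4}\ln v$ and (3). The contribution of the hole itself gives
$$0\le|\langle h_j,\Omega_j\rangle|^2\left[E_h(j)-\omega j+\frac{Bj^2}N+r(j)\right]\le\frac{Cj\varepsilon\ln v}v. \tag{25}$$

## 4. Coherent states of phonons

For complex $\alpha,\beta$ put $J=|\alpha|^2+|\beta|^2$ and
$$Z(\alpha,\beta)=\big\|e^{\alpha\zeta_1+\beta\zeta_2}\Psi_0\big\|^2,\qquad \psi_{\alpha\beta}=Z^{-1/2}e^{\alpha\zeta_1+\beta\zeta_2}\Psi_0 .$$
We show that, *for $|\alpha|^2=O(\varepsilon^{-1/2})$ and $\beta=O(1)$,*
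$$\ln Z(\alpha,\beta)=J+O(v^{-2}). \tag{26}$$
The upper bound follows the pattern of Herbst's argument [17]. The lower bound estimates entropy along a transport path, as in [18]. In this range, $J(Nv)^{-1/2}$ and $Jv/N$ are $O(v^{-2})$.

**Upper bound.** Let $F_q\Psi_0$ be the component of $e^{\alpha\zeta_1+\beta\zeta_2}\Psi_0$ with the momentum $q$, and let $Z_q$ be its squared norm. Then $Z_0=1$, $Z_q=0$ for $q<0$, and
$$\partial_aF_q=iK^{-1/2}\big(\alpha e^{ix_a}F_{q-1}+\sqrt2\,\beta e^{2ix_a}F_{q-2}\big).$$
Hence $\mathcal E[F_q\Psi_0]\le2\omega(|\alpha|^2Z_{q-1}+2|\beta|^2Z_{q-2})$.

For $q\le P_1$, the left-hand side is at least $\omega qZ_q/2$. By induction, $Z_q$ does not exceed the coefficient of $t^q$ in $\exp(4|\alpha|^2t+4|\beta|^2t^2)$. For $q>P_1$, Eq. (19) shows that the left-hand side is at least $q^2Z_q/N\ge\omega Z_q/(C\varepsilon)$. Summation gives $Z\le e^{4J}+C\varepsilon JZ$. Therefore $1\le Z\le e^{5J}$ whenever $J=O(\varepsilon^{-1/2})$.

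In the state $\psi_{\alpha\beta}$ we have
$$\langle4^P\rangle=\frac{Z(2\alpha,4\beta)}{Z(\alpha,\beta)},\qquad \big\langle e^{2\operatorname{Re}(\alpha'\zeta_1)}\big\rangle=\frac{Z(\alpha+\alpha',\beta)}{Z(\alpha,\beta)}.$$
Both are at most $e^{CJ}$ if $|\alpha'|=\sqrt J$. It follows that $\langle P\rangle\le CJ$, $\langle P^2\rangle\le C(J+J^2)$ and $|\langle\zeta_1\rangle|\le C\sqrt J$.

Equation (19) gives the exact energy
$$\mathcal E[\psi_{\alpha\beta}]=\omega\big(|\alpha|^2+2|\beta|^2\big)+\sqrt{8/K}\,\operatorname{Re}\big(\alpha^*\beta\langle\zeta_1\rangle\big).$$
Comparing it with (8), we find
$$\langle P\rangle\le|\alpha|^2+2|\beta|^2+CJ\left[(Nv)^{-1/2}+\varepsilon v^{-2}(\ln v+J)\right].$$
Apply this to $(t\alpha,t^2\beta)$, for which $d\ln Z/dt=2\langle P\rangle/t$. Integration over $0<t<1$ gives $\ln Z\le J+Cv^{-2}$.

**Lower bound.** For $0\le t\le1$ let
$$u_t=\frac2{\sqrt{N\omega}}\operatorname{Re}\big(t\alpha e^{ix}+\sqrt2\,t^2\beta e^{2ix}\big),\qquad d\nu_t=\Omega[1+u_t,0]^2dx,$$
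where $\chi_t-x$ is chosen to have zero mean. Under $\nu_1$, the means of $\zeta_1$ and $\zeta_2$ are $\alpha^*$ and $\beta^*$.

The measure $\nu_t$ is transported by the velocity field $\mathbf V$ with the components $-\partial_t\chi_t(x_a)/(1+u_t(x_a))$. Put $A_t=t^2|\alpha|^2+2t^4|\beta|^2$ and $\epsilon_1=(Nv)^{-1/2}+v/N$. Direct calculation and (21) give
$$\int|\mathbf V|^2d\nu_t\le\frac{2A_t}{\omega t^2}(1+C\epsilon_1),\qquad \mathcal E_t:=\mathcal E\big[\Omega[1+u_t,0]\big]\le\frac{\omega A_t}2(1+C\epsilon_1)+\frac{3t^4|\beta|^2}\omega .$$
Here we expanded $(1+u_t)^{-1}$. Every nonzero cubic term contains the second harmonic, whose amplitude is $O(\epsilon_1)$, and $u_t^2=O(\epsilon_1)$ as well.

The relative entropy $S_t=\int\ln(d\nu_t/d\mu)\,d\nu_t$ vanishes at $t=0$. By the continuity equation and (19),
$$\frac{dS_t}{dt}=\int\mathbf V\cdot\nabla\ln\frac{d\nu_t}{d\mu}\,d\nu_t\le\frac{\omega t}2\int|\mathbf V|^2d\nu_t+\frac2{\omega t}\,\mathcal E_t .$$
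Hence $S_1\le J+Cv^{-2}$. The entropy of $\nu_1$ relative to $|\psi_{\alpha\beta}|^2dx$ is $S_1-2J+\ln Z$. It is nonnegative, which completes the proof of (26).

The same relative entropy is at most $Cv^{-2}$, and it bounds the squared $L^2$ distance between the square roots of the two densities. Thus
$$\big\|\Omega[1+u_1,0]-|\psi_{\alpha\beta}|\big\|\le C/v.$$
The profile (22) corresponds to
$$\alpha=\sqrt j,\qquad \beta=-\sqrt{\lambda v/\omega}. \tag{27}$$
The phase of $\psi_{\alpha\beta}$ is $\sum\varphi_0(x_a)$ with $\varphi_0'=\omega u/2$, while $\varphi'-\varphi_0'=O(\omega a^2)$. By (20), the variance of the phase difference is at most $CK\omega^2a^4\le Cv^{-4}$. With a suitable additive constant in $\varphi$, we conclude that
$$\|\Omega_j-\psi_{\alpha\beta}\|\le C/v. \tag{28}$$

## 5. Many phonons vs a hole with the momentum $j$

To prove (5)–(7), it suffices to consider sequences along which $\lambda$ converges and $j$ either is constant or tends to infinity.

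For real $\alpha$ in the range of (26) and fixed $\alpha',\beta'$, in the state $\psi_{\alpha0}$ we have
$$\big\langle e^{2\operatorname{Re}[\alpha'(\zeta_1-\alpha)+\beta'\zeta_2]}\big\rangle\to e^{|\alpha'|^2+|\beta'|^2}. \tag{29}$$
Thus $\zeta_1-\alpha$ and $\zeta_2$ converge to independent standard complex Gaussian variables, and their exponential moments are bounded. For constant $j$, (5) follows from (29) with $\alpha=0$.

From now on $\alpha$ and $\beta$ are given by (27). Put $U=\zeta_1/|\zeta_1|$, and let $j\to\infty$. The product $\Phi_{j,m}^*\Phi_{j,m'}$ is translation invariant. The average of $e^{2\alpha\operatorname{Re}\zeta_1}$ over translations is the Bessel function $I_0(2\alpha|\zeta_1|)$. Hence, with $\ell=j-m-m'$ and the average taken in $\psi_{\alpha0}$,
$$\langle\Phi_{j,m},\Phi_{j,m'}\rangle=\frac{1+o(1)}{\sqrt{m!\,m'!}}\Big\langle W(|\zeta_1|)\,U^{2(m-m')}(\zeta_2^*)^m\zeta_2^{m'}\Big\rangle,\qquad W(y)=\frac{e^jy^{2\ell}}{\ell!\,I_0(2\sqrt j\,y)}.$$
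By Stirling's formula and $I_0(y)\sim e^y/\sqrt{2\pi y}$, the function $W$ is uniformly bounded, and $W(\sqrt j+y)\to\sqrt2\,e^{-y^2}$ locally uniformly. By (29), $U\to1$ in probability, and $y=|\zeta_1|-\sqrt j$ becomes Gaussian with the variance $1/2$, independent of $\zeta_2$. The mean of $\sqrt2\,e^{-y^2}$ is then 1, and (5) follows.

It remains to project (28) on the momentum $j$. This component has a squared norm of order $j^{-1/2}$, so we must show that the error cannot concentrate in it.

Multiplication by $U$ is unitary and raises the momentum by one. For any $\psi$, therefore,
$$\big|\,\|\Pi_q\psi\|-\|\Pi_{q+1}\psi\|\,\big|\le\|\Pi_{q+1}(U-1)\psi\|.$$
We sum the differences $\|\Pi_q\psi\|^2-\|\Pi_{q+1}\psi\|^2$ over $q\ge j$ and use $|U-1|\le2|\zeta_1-\alpha|/\alpha$. This gives
$$\|\Pi_j\psi\|^2\le2\|\psi\|\,\|(U-1)\psi\|\le4j^{-1/2}\|\psi\|\,\|(\zeta_1-\alpha)\psi\|. \tag{30}$$

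Fix $m_0$ and put
$$\psi'=e^{-\beta^2/2}\sum_{m\le m_0}\frac{(\beta\zeta_2)^m}{m!}\,\psi_{\alpha0}.$$
By (26), (28) and (29), $\limsup_N\|\Omega_j-\psi'\|$ tends to zero as $m_0\to\infty$. By (20), $\|(\zeta_1-\alpha)\Omega_j\|\le C$. By (29), $\limsup_N\|(\zeta_1-\alpha)\psi'\|\le1$. Thus (30) yields
$$\lim_{m_0\to\infty}\limsup_N\sqrt j\,\|\Pi_j(\Omega_j-\psi')\|^2=0. \tag{31}$$

The projection of $\psi'$ is explicit. Let $\pi_j=e^{-j}j^j/j!$, which is of order $j^{-1/2}$. Then
$$\pi_j^{-1/2}\Pi_j\psi'=(1+o(1))\sum_{m\le\min(m_0,\,j/2)}\frac{e^{-\beta^2/2}\beta^m}{\sqrt{m!}}\left(\frac{j!}{j^{2m}(j-2m)!}\right)^{1/2}\Phi_{j,m}. \tag{32}$$
If $j\to\infty$, the last bracket tends to 1. If $j$ is constant, then $\beta\to0$ and only $m=0$ contributes.

In both cases (5), (31) and (32) show that the norm of $\pi_j^{-1/2}\Pi_j\Omega_j$ tends to 1, and that its overlaps with $\Phi_{j,m}$ are those stated in (6). By (24), for a suitable phase of $h_j$,
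$$\big\|h_j-\pi_j^{-1/2}\Pi_j\Omega_j\big\|\to0. \tag{33}$$
This proves (6). It also gives $|\langle h_j,\Omega_j\rangle|^2\ge j^{-1/2}/C$, so (25) proves (7).

## 6. The threshold

For $m=0$, formulae (5) and (6) give
$$\mathcal F_j:=\frac{|\langle h_j,\rho_1^{\,j}\Psi_0\rangle|^2}{\|\rho_1^{\,j}\Psi_0\|^2}=\exp\left(-\frac{j^2N^2\gamma^{3/2}}{8\pi^3}\right)+o(1),\qquad j\le M\varepsilon^{-1/2}. \tag{34}$$
Let $1\le j_{\max}\le N$ depend on $N$ in any way. *In the limit (3), $\min_{j\le j_{\max}}\mathcal F_j\to1$ if and only if $j_{\max}N\gamma^{3/4}\to0$.*

Sufficiency is immediate from (34). Conversely, suppose $j_{\max}\ge M\varepsilon^{-1/2}$ along a subsequence, with some $M>0$. Then $j=\lfloor M\varepsilon^{-1/2}\rfloor$ gives $\mathcal F_j\to e^{-M^2/8}<1$. Since $M$ in (34) is arbitrary, there are also sequences of holes with $\mathcal F_j\to0$. For example, at $\gamma=N^{-3/2}$ the threshold is $j\sim N^{1/8}$.

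For $j\gg\ln^2v$, the error in (7) is smaller than the quadratic term. The interaction energy per pair of phonons is then $-2B/N\simeq-3v^2/(4N)$. This agrees with the two-phonon energy $\delta E_-$ of [4], evaluated with the Bogolyubov dispersion law.

The parameter $\lambda$ has a simple meaning. Merging two phonons into one costs the Bogolyubov energy $2\sqrt{v^2+4}-2\omega\simeq3/v$. Asymptotically, $\lambda$ is the total binding energy $Bj^2/N$ divided by this cost. Weak interactions of individual pairs thus add up to a change of order one in the wave function.

By (33), the same hole is a momentum component of the running wave (22), which consists of the first two harmonics of a shallow periodic soliton. The phonon and soliton descriptions therefore refer to the same vector, and the Poisson admixture is the second harmonic of the soliton.

## 7. Conclusion

In the limit (3), we have proved that Lieb's hole is a state of $j$ identical phonons for every $j\ll N^{-1}\gamma^{-3/4}$. This includes all fixed $j$ and extends the cases $j=1,2$ of [4] to convergence of the full wave function. The range cannot be extended to all $j\le N$: at $j\sim N^{-1}\gamma^{-3/4}$ the hole is the Poisson superposition (6). This restriction concerns the wave function. Gaudin's labelling of the states remains valid for all $j$.

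We have not determined the wave function for $j$ far above the threshold, or for $\gamma\gtrsim N^{-4/3}$, which includes the thermodynamic limit at fixed $\gamma$. At $\gamma\sim N^{-4/3}$ the lowest momentum $2\pi/L$ reaches the crossover scale of [9], so a fermionic structure is expected at larger $\gamma$ even for $j=2$. The logarithm in (3) comes from estimate (11) and may be removable.

## 8. Appendix 1. Monotonicity of the Bethe roots

Differentiating (1), we get $dk=(1+\mathcal K)^{-1}dn$, where
$$(\mathcal Kf)_i=\sum_l\kappa_{il}(f_i-f_l),\qquad \kappa_{il}=\frac\eta{c^2+(k_i-k_l)^2}.$$
The off-diagonal elements of $-\mathcal K$ are nonnegative, so $e^{-t\mathcal K}$ preserves nonnegative vectors.

Since $\mathcal K$ annihilates constants, it also acts on the differences $f_{i+1}-f_i$. In these variables, the element $(i,q)$ of $-\mathcal K$ equals
$$\sum_{l>q}(\kappa_{i+1,l}-\kappa_{il})\quad(q>i),\qquad \sum_{l\le q}(\kappa_{il}-\kappa_{i+1,l})\quad(q<i).$$
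Both expressions are nonnegative, because $\kappa_{il}$ decreases with the distance between the roots. Hence $e^{-t\mathcal K}$ also preserves nondecreasing vectors.

The matrix $(1+\mathcal K)^{-1}=\int_0^\infty e^{-t}e^{-t\mathcal K}dt$ inherits both properties. Integration along the segment from $n$ to $n'$ gives (a) and (b). The gradient $\nabla_nE=2(1+\mathcal K)^{-1}k$ is a nondecreasing vector, and summation by parts gives (c).

## 9. Appendix 2. The roots of the ground state

We prove (11). Here $k_l$ denotes $k_l^0$. The roots are symmetric about zero, and (13) with $j=0$ gives $|k_l|<v$. Thus $1\le d_l\le1+2v^2$.

We use a relation of Baxter's type [19]. Put
$$Q(z)=\prod_l(z-k_l),\qquad A_\pm(z)=e^{\mp i\pi z}Q(z\pm ic),\qquad \tau=\frac{A_++A_-}Q .$$
We have $|A_+|>|A_-|$ in the upper half-plane, and the reverse inequality in the lower one. So $A_++A_-$ has only real zeros. On the real axis,
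$$A_++A_-=2|A_+|\cos\pi\mathcal N(z),\qquad \mathcal N(z)=z-\frac N2+\frac1\pi\sum_l\arctan\frac{z-k_l}c .$$
The function $\mathcal N$ is increasing, and $\mathcal N(k_i)=i-N-\frac12$ by (1). Hence $\tau$ is an even entire function of exponential type. Its zeros are simple and equal $\pm z_q$, where $z_q>k_N$ and $\mathcal N(z_q)=q-\frac12$, $q\ge1$.

For $z>k_N$ we have $p_0(z)\le\mathcal N(z)\le z$. By (13),
$$(q-\tfrac12)^2\le z_q^2\le\tilde z_q^{\,2}:=v^2+(q-\tfrac12)^2 .$$
Hadamard's factorization theorem gives
$$\tau(z)=2\cos\big(\pi\sqrt{z^2-v^2}\big)\prod_{q\ge1}\frac{z_q^2-z^2}{\tilde z_q^{\,2}-z^2},$$
where the constant is fixed by the limit $z\to i\infty$.

Take $z=k_l+ic/2$. Then $\operatorname{Re}z^2<z_1^2$, so each factor of the product has modulus at most 1. Also $|A_-/Q|\le1$ at this point. Therefore $|Q(z+ic)/Q(z)|\le3\exp(\pi|z^2-v^2|^{1/2})$. Taking logarithms, we get
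$$\sum_i\frac{c^2}{c^2+(k_i-k_l)^2}\le C\sum_i\ln\frac{(k_i-k_l)^2+9c^2/4}{(k_i-k_l)^2+c^2/4}\le C\sqrt{d_l}.$$
This proves the first inequality in (11).

It also shows that an interval of length $c$ containing $k_l$ holds at most $C\sqrt{d_l}$ roots. Since $cv=\pi\varepsilon/2$, we obtain
$$\#\{l:d_l\le D\}\le CD^{3/2}/\varepsilon,\qquad D\ge1. \tag{35}$$
Summing over the $O(\ln v)$ dyadic ranges of $d_l$ gives the second inequality:
$$\sum_{i,l}\frac{\theta_{il}}{d_id_l}\le\sum_{i,l}\frac{\theta_{il}}{d_l^2}\le C\sum_ld_l^{-3/2}\le\frac{C\ln v}\varepsilon .$$

Finally, let $1\le D\le v^2/100$. By (12) and the inequality just proved, $p_0(v+D/v)\le2\sqrt D$. By (13), $p_0(v+4D/v)\ge\sqrt{8D}$. The definition of $p_0$ then gives
$$0.8\sqrt D\le p_0\Big(v+\frac{4D}v\Big)-p_0\Big(v+\frac Dv\Big)\le0.3\sqrt D+C\varepsilon D\sum_l\frac1{(D+d_l)^2}.$$
By (35), the roots with $d_l>\Lambda D$ contribute at most $C\sqrt{D/\Lambda}$ to the right-hand side. For a large absolute constant $\Lambda$, at least $D^{3/2}/(C\varepsilon)$ roots must therefore satisfy $d_l\le\Lambda D$.

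Choosing $D=C(1+q\varepsilon)^{2/3}$ gives the third inequality in (11). If this $D$ exceeds $v^2/100$, that inequality follows directly from $d_l\le1+2v^2$.
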